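# Exact simulation of subdiffusions driven by an arbitrary subordinator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Brownian motion in $\mathbb R^d$, time-changed by the inverse of any subordinator, can be sampled exactly at a given time in at most $Cd$ expected operations, where $C$ is an absolute constant. The subordinator enters only through its drift, its Lévy tail, and the integral and inverse of that tail. No density or scaling assumption is made. The same method gives an unbiased finite-variance estimator for time-fractional equations with an arbitrary memory kernel and an arbitrary spatial Feller generator. Both results come from an exact sampler for the first-passage time multiplied by an independent log-uniform variable. This factor cannot be removed: no algorithm in the same model samples the first-passage time of every subordinator.

## 1 Introduction

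Let $Z$ be a non-zero subordinator with drift $b\ge0$, Lévy measure $\nu$ and tail $\bar\nu(x)=\nu((x,\infty))$. Its first-passage times $\tau_t=\inf\{s:Z_s>t\}$ are the standard clock in models of anomalous diffusion. If $X$ is an independent Feller process with generator $A$, then
$$F(t,x)=\mathbb E_x\Big[f(X_{\tau_t})+\int_0^{\tau_t}g(t-Z_s,X_s)\,ds\Big]\tag{1.1}$$
is the probabilistic solution (see [7, 15]) of the fractional partial differential equation (FPDE)
$$b\,\partial_tF+\partial_t\int_0^t\bar\nu(t-r)\big(F(r,\cdot)-f\big)\,dr=AF+g,\qquad F(0,\cdot)=f.\tag{1.2}$$

Monte Carlo for (1.2) with a general kernel, free of bias and with a guaranteed cost, is the stated motivation of González Cázares, Lin and Mijatović [14]. Their approach is to sample the clock exactly, and they treat subordinators whose small jumps are tempered stable. This paper treats every subordinator. We prove the following.

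- The clock cannot be sampled exactly in general (Theorem A.1).
- The *dithered* clock $\tau e^{wU}$, with $U$ uniform and independent of $\tau$, can always be sampled exactly, at a cost bounded independently of the subordinator (Theorem 2.1).
- The dithered clock suffices. It yields exact samples of $X_\tau$ for Brownian and isotropic stable $X$ (Corollary 2.2), and an unbiased estimator of (1.1) for general $X$ (Corollary 4.2).

### 1.1 Structure of Algorithm 1

The algorithm uncovers the jumps of $Z$ in levels. At level $k$ it knows roughly the $2^k$ largest jumps exactly. Smaller jumps are only counted, in about $2^{3k/4}$ size classes, and the smallest are replaced by their mean. This gives an estimate of $Z$ at the points of a randomly shifted geometric lattice of times.

A random level $K$ is drawn at the start, and beyond it the estimates carry error bounds that hold almost surely. The algorithm stops once these bounds place $\tau$ between two neighbouring lattice points. It returns the upper one.

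### 1.2 Complexity of Algorithm 1

Level $k$ costs about $2^k$ operations. Up to negligible events, it fails to decide a comparison at time $s$ only if the distance from $Z_s$ to the boundary is smaller than every jump already uncovered. In that case about $2^k$ jumps are *pivotal*: adding or deleting one of them changes the answer.

The cost is thus controlled by the number of pivotal jumps. The mean of this number, integrated against $ds/s$, is the probability of crossing the boundary by a jump, which is at most one. This is why no regularity of $\nu$ is needed.

The result has limitations. We bound only the mean of the running time. The algorithm does not return the undershoot or the overshoot. The absolute constant produced by the proof is very large, and we have not implemented the algorithm.

### 1.3 Comparison with the literature

The closest work is [14], which samples the whole first-passage event when $\nu$ is a truncated tempered stable measure plus a finite measure. Its running time has moments of all orders, but the bound on the mean diverges as the stability index tends to $0$ or $1$ and as the level grows. It builds on [13] and on Chi [8]. Stable and truncated stable subordinators are studied further in [9, 10]. The Monte Carlo methods for (1.2) in [2, 3, 16] start from an exactly sampled clock. All these samplers use explicit formulae for a reference subordinator, such as the stable one. Algorithm 1 uses none, but it does require evaluation of the three functions in (2.1).

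Several ingredients are known.

- The series (2.3) is due to Ferguson and Klass [12].
- Almost sure error bounds are the subject of $\varepsilon$-strong simulation [1]. Obtaining them by sampling rare deviations under a change of measure is the record-breaker method [4, 6].
- The use of independent noise to pass from such bounds to exact samples appears in [5], and randomly shifted lattices are used for perfect sampling in [19].
- The count of pivotal points is the Poisson form of the Margulis–Russo formula [18].

To our knowledge, the refinement scheme, the use of pivotal jumps to bound its cost, and the resulting theorems are new.

### 1.4 Organization of this paper

Section 2 states the algorithm and the main theorem. Section 3 describes the refinement step, and Section 4 contains the applications. Section 5 proves the main theorem. Appendix A proves the impossibility result.

## 2 Sampling of the dithered first-passage time

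Let $c:[0,\infty)\to(0,\infty)$ be non-increasing and set $\tau=\inf\{s:Z_s>c(s)\}$. An algorithm knows $b$ and may evaluate $c$ and the functions
$$\bar\nu(x),\qquad I(x)=\int_0^x\bar\nu(y)\,dy,\qquad J(u)=\inf\{x>0:\bar\nu(x)\le u\}.\tag{2.1}$$
Each evaluation costs one unit. So does each arithmetic operation, comparison, integer part, exponential, logarithm and uniform variable. Poisson, binomial, normal and gamma variables can then be generated at uniformly bounded expected cost [11, Chs. IX, X]. Throughout, $C$ denotes an absolute constant whose value may change.

For $x,u>0$ we have $J(u)>x$ if and only if $u<\bar\nu(x)$. Hence we can also evaluate
$$H(u):=\int_u^\infty J(v)\,dv=I(J(u))-uJ(u).$$

The algorithm takes as input a time scale $t_0$ satisfying
$$\psi(t_0)\le1\le\psi(2t_0),\qquad\text{where }\ \psi(s)=s\,\frac{b+I(c(s))}{c(s)}.\tag{2.2}$$
For constant $c$, take $t_0=c/(b+I(c))$. For general $c$, see Subsection 4.1. We rescale time so that $t_0=1$.

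Let $\Pi$ be a unit-rate Poisson process on $(0,\infty)^2$. Its points $p=(t,u)$ have a *time* $t$ and a *mark* $u$. Then we may write
$$Z_s=bs+Y_s,\qquad Y_s=\sum_{(t,u)\in\Pi,\ t\le s}J(u).\tag{2.3}$$
With the non-increasing function $\gamma(s)=c(s)-bs$, we have $\tau=\inf\{s:Y_s>\gamma(s)\}$.

**The lattice.** Fix $w\in(0,\log2]$ and put $a=1/w>1$. Let $V$ be uniform on $(0,1)$ and independent of $\Pi$. Define
$$\mathcal G=\{e^{w(j+V)}:j\in\mathbb Z\},\qquad\mathcal G_k=\mathcal G\cap(2^{-2k-1},2^{2k}],\qquad k\ge1.$$
The set $\mathcal G$ has intensity $a\,ds/s$, and $|\mathcal G_k|\le5ka$.

**The data at level $k$.** For $|i|\le2k$, set
$$u_{k,i}=\frac{2^{k-i}}{(1+|i|)^2},\qquad\delta_{k,i}=J(u_{k,i}),\qquad M_k=\lceil2^{3k/4}\rceil,\qquad E_k=\bigcup_{|i|\le2k}(0,2^i]\times(0,u_{k,i}].$$
The sets $E_k$ increase to $(0,\infty)^2$, and $E_k$ has area at most $3\cdot2^k$.

Cut the time axis at $0$, at the points of $\mathcal G_k$, and at $2^i$ for $|i|\le2k$. Cut the mark axis at $0$ and, for all $1\le l\le k$ and $|i|\le2l$, at
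$$u_{l,i}\qquad\text{and, if }\delta_{l,i}>0,\qquad\bar\nu(\delta_{l,i}m^2/M_l^2),\quad m=1,\dots,M_l.\tag{2.4}$$
Let $v_k$ be the largest mark cut. The cuts divide $(0,2^{2k}]\times(0,v_k]$ into at most $Cak^22^{3k/4}$ *boxes*, and $E_k$ is a union of boxes.

The *level-$k$ data* consist of $V$, the points of $\Pi$ in $E_k$, and the number of points in each box outside $E_k$. They generate a filtration $(\mathcal F_k)$.

A *plain refinement* samples the level-$(k+1)$ data from their conditional law given $\mathcal F_k$. It splits the old counts multinomially and draws Poisson counts for boxes in the newly covered region. It then places the points uniformly in those boxes that lie in $E_{k+1}\setminus E_k$.

**The estimates.** Give each point $p=(t,u)\in\Pi$ a value $j_k(p)$ as follows:

- $j_k(p)=J(u)$ if $p\in E_k$;
- $j_k(p)$ is the average of $J$ over the box containing $p$, if that box is outside $E_k$;
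- $j_k(p)=0$ if $p$ lies in no box.

The averages are computed from $H$. For $s\in\mathcal G_k$, define
$$D_k(s)=\sum_{p\notin E_k,\ t\le s}j_k(p)+sH(v_k),\qquad\hat Y_k(s)=\sum_{p\in E_k,\ t\le s}J(u)+D_k(s).$$
Then $\hat Y_k(s)=\mathbb E[Y_s\mid\mathcal F_k]$.

Write $i(s)=\lceil\log_2s\rceil$, $u_k(s)=u_{k,i(s)}$ and $\delta_k(s)=\delta_{k,i(s)}$. With $\ell_k=3k+\log a$, the error radius is
$$R_k(s)=60\,\ell_k2^{-k/4}\delta_k(s)+28\cdot2^{-5k/4}D_k(s).$$
Neighbours $s_-<s_+$ in $\mathcal G_k$ form a *bracket* if
$$\hat Y_k(s_-)+R_k(s_-)\le\gamma(s_-)\qquad\text{and}\qquad\hat Y_k(s_+)-R_k(s_+)>\gamma(s_+).$$

> **Algorithm 1.** Simulation of $\tau e^{wU}$ for $w\in(0,\log2]$.
>
> 1. Draw an integer $K\ge3$ with $\mathbb P(K\ge k)=4^{-k}$ for $k\ge4$. Independently, generate the level-4 data. Set $k=4$.
> 2. While $k\le K$ or there is no bracket in $\mathcal G_k$, generate the level-$(k+1)$ data as follows and then increase $k$ by one:
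>    - if $k<K$, use a plain refinement;
>    - if $k=K$, use Algorithm 2 with the flag raised;
>    - if $k>K$, use Algorithm 2 with the flag lowered.
> 3. Return the upper point $s_+$ of the bracket.

**Theorem 2.1.** *Let $Z$ be any non-zero subordinator, $c$ any positive non-increasing function, and $t_0$ as in (2.2). Let $U$ be uniform on $(0,1)$ and independent of $\tau$. For every $w>0$, the law of $\tau e^{wU}$ can be sampled exactly in at most $C(1+w^{-2})$ expected operations, where $C$ is an absolute constant. For $w\le\log2$, this is done by Algorithm 1.*

The proof is in Section 5. A Gaussian vector contains enough randomness to absorb the dither, which gives the following.

**Corollary 2.2.** *Let $X$ be a measurable process in $\mathbb R^d$, independent of $Z$. Suppose $X_s\overset d=s^\beta\xi N$ for all $s>0$, where $\beta>0$, $N$ is standard normal in $\mathbb R^d$, and $\xi$ is an independent real variable. Then $X_\tau$ can be sampled exactly with one sample of $\xi$ and at most $Cd(1+\beta^2)$ expected operations.*

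This covers Brownian motion, fractional Brownian motion and isotropic stable processes.

*Proof.* By discarding coordinates, we may assume $m:=d/2\ge2$. Write $N=\sqrt{2G}\,\Theta$, where $G$ is gamma with shape $m$ and $\Theta$ is independent and uniform on the sphere.

The variable $\Lambda=\log(G/m)$ has density $q(y)\propto\exp(m(y-e^y))$, which is unimodal at $0$. Hence $\Lambda\overset d=U\Lambda^*$ (Khinchine's representation), where $\Lambda^*$ is independent of $U$ and has density
$$-yq'(y)=m\,y(e^y-1)q(y).$$
In particular,
$$\mathbb E[(\Lambda^*)^{-2}]=m\,\mathbb E[(e^\Lambda-1)/\Lambda]\le m\,\mathbb E[1+e^\Lambda]=d.$$

We sample $\Lambda^*$ by rejection, using $y(e^y-1)\le e^{2y}+e^{-y}$. The function $(e^{2y}+e^{-y})q(y)$ is a combination of the densities of $\log(G'/m)$ for gamma variables $G'$ of shapes $m+2$ and $m-1$. The weights are $(m+1)/m$ and $m/(m-1)$. So the expected number of trials is at most $4m$.

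Given $\Lambda^*$, sample $T=\tau e^{wU}$ with $w=|\Lambda^*|/(2\beta)$. Then
$$m\,e^{\min(0,\Lambda^*)}\,T^{2\beta}\overset d=\tau^{2\beta}m\,e^{U\Lambda^*}\overset d=\tau^{2\beta}G.$$
Multiplying the square root of the left side by $\sqrt2\,\xi\Theta$ gives a sample of $X_\tau$. The cost bound follows from Theorem 2.1 and $\mathbb E[w^{-2}]\le4\beta^2d$. ∎

## 3 Sampling a refinement with controlled error

Fix $k\ge4$ and write $n=2^k$. For $s\in\mathcal G_k$, put
$$\Delta_k(s)=\hat Y_{k+1}(s)-\hat Y_k(s),\qquad r_k(s)=2\ell_kn^{-1/4}\delta_k(s)+8n^{-5/4}D_k(s).$$
Let $B_k$ be the event that $|\Delta_k(s)|>r_k(s)$ for some $s\in\mathcal G_k$. Split it into disjoint events $B_{s,\pm}$, according to the smallest such $s$ and the sign of $\Delta_k(s)$.

We define a tilted refinement $\mathbb Q_{s,\pm}$. Let $\theta=\pm n^{1/4}/\delta_k(s)$, with $\theta=0$ if $\delta_k(s)=0$. Given $\mathcal F_k$, change the law of the points with time at most $s$ in two ways.

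- In a level-$k$ box outside $E_k$, on which $J$ has average $\bar J$, the points are independent with density proportional to $1+\theta(J(u)-\bar J)$.
- The points with mark above $v_k$ form a Poisson process of intensity $1+\theta J(u)$.

We show below that these factors lie in $[1/2,3/2]$. The level-$(k+1)$ data are therefore sampled as in a plain refinement. The multinomial weights and Poisson means are computed from $H$, and individual points are placed by rejection.

Put $\zeta_p=j_{k+1}(p)-j_k(p)$. The likelihood ratio of the new data, relative to a plain refinement, is
$$L_{s,\pm}=\exp\big(-\theta s(H(v_k)-H(v_{k+1}))\big)\prod_{p\notin E_k,\ t\le s}(1+\theta\zeta_p).\tag{3.1}$$
Finally, let $p_k=3/(4^{k+1}-1)$.

> **Algorithm 2.** Controlled refinement from level $k$.
>
> 1. If the flag is raised, choose $(s,\pm)$ uniformly from $\mathcal G_k\times\{+,-\}$ and generate new data under $\mathbb Q_{s,\pm}$. Return these data with probability $\mathbf 1_{B_{s,\pm}}\,2|\mathcal G_k|/(p_kL_{s,\pm})$.
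> 2. If nothing has been returned, repeat independent plain refinements until $B_k$ does not occur. Return the last one.

**Proposition 3.1.** *Algorithm 2 is well defined. If the flag is raised with probability $p_k$, independently of $\mathcal F_k$, its output has the law of a plain refinement. Given the level-$k$ data, a plain refinement and Algorithm 2 (with either flag) each have expected cost at most $C(a2^k+G_k)$, where*
$$G_k=\mathbb E\big[\,|\Pi\cap E_{k+1}|\ \big|\ \mathcal F_k\big].$$

*Proof.* Fix $s\in\mathcal G_k$ and abbreviate $\delta=\delta_k(s)$, $D=D_k(s)$, $\Delta=\Delta_k(s)$ and $M=M_k$. If $\delta=0$, then $D=\Delta=0$ and $B_{s,\pm}$ is empty. So assume $\delta>0$.

A point outside $E_k$ with time at most $s$ has mark above $u_k(s)$, so its jump is at most $\delta$. By (2.4), in the interior of its box $\sqrt J$ stays in one interval $[(m-1)\sqrt\delta/M,\ m\sqrt\delta/M]$. For marks above $v_k$ the same holds with $m=1$. Both $\sqrt{j_k(p)}$ and $\sqrt{j_{k+1}(p)}$ lie in this interval. Hence
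$$|\zeta_p|\le\frac{2\delta}M,\qquad\zeta_p^2\le\frac{2\delta}{M^2}\big(j_k(p)+j_{k+1}(p)\big).$$
The first bound also applies to $|J-\bar J|$ in a box, and to $J$ above $v_k$. Since $2|\theta|\delta/M\le2n^{-1/2}\le1/2$, all tilting factors lie in $[1/2,3/2]$.

Summing over the points in (3.1), we have
$$\sum j_k(p)\le D,\qquad\sum j_{k+1}(p)\le D+\Delta,\qquad\sum\zeta_p-s(H(v_k)-H(v_{k+1}))=\Delta.$$
As $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, it follows that
$$\log L_{s,\pm}\ge\theta\Delta-\theta^2\sum\zeta_p^2\ge\theta\Delta-2|\theta|n^{-5/4}(2D+|\Delta|).$$
On $B_{s,\pm}$ the signs of $\theta$ and $\Delta$ agree and $|\Delta|>r_k(s)$. Therefore
$$\log L_{s,\pm}\ge|\theta|\big(|\Delta|/2-4n^{-5/4}D\big)\ge\ell_k.$$
Moreover, $e^{\ell_k}=ae^{3k}\ge10ka/p_k\ge2|\mathcal G_k|/p_k$. So the probability in line 1 is at most one.

Let $P$ be the law of a plain refinement. With the flag raised, line 1 returns data with sub-probability law $P(\cdot\cap B_k)/p_k$. In particular, $P(B_k)\le p_k\le1/2$. With the flag raised with probability $p_k$, the output law is
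$$P(\cdot\cap B_k)+(1-P(B_k))\,P(\cdot\mid B_k^c)=P.$$

It remains to bound the cost. Computing and sorting the cuts, drawing the counts, and processing the boxes take at most $Cak^22^{3k/4}\le Ca2^k$ expected operations. Each point of $E_{k+1}$ needs a bounded expected number of operations, since its lattice cell is found with one logarithm and one integer part. The values $\hat Y_{k+1}$ and $D_{k+1}$ are then cumulative sums.

Tilting multiplies the conditional mean number of points by at most $3/2$. Line 2 uses at most two trials on average, and Wald's identity completes the proof. ∎

## 4 Applications

### 4.1 How to choose the time scale $t_0$?

The function $(b+I(x))/x$ is non-increasing, so $\psi(s)/s$ is non-decreasing. At $t_1=c(0)/(b+I(c(0)))$ we have $\psi(t_1)\ge1$. Halving $t_1$ until $\psi\le1$ produces a solution of (2.2) in at most $\lceil\log_2\psi(t_1)\rceil$ steps. This is done once, however many samples are needed.

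Let $\Phi(\lambda)=b\lambda+\int(1-e^{-\lambda y})\nu(dy)$ be the Laplace exponent of $Z$. Markov's inequality gives
$$\mathbb P(Z_s\le x)\le e^{1-s\Phi(1/x)}.\tag{4.1}$$

**Lemma 4.1.** *If $t_0=1$, then $\mathbb P(\tau<s)\le s$ for $s\le1$, and $\mathbb E\tau\le13$.*

*Proof.* For $s\le1$,
$$\mathbb P(\tau<s)\le\mathbb P(Z_s>c(s))\le\mathbb E[Z_s\wedge c(s)]/c(s)\le\psi(s)\le s.$$
With $x=c(2)$, we have $\Phi(1/x)\ge(b+I(x))/(2x)=\psi(2)/4\ge1/4$. So (4.1) gives
$$\mathbb E\tau\le2+\int_0^\infty\mathbb P(Z_s\le x)\,ds\le2+4e.\qquad∎$$

### 4.2 Unbiased Monte Carlo for fractional partial differential equations

Fix $t>0$ and let $f\in\operatorname{Dom}(A)$. Suppose that $g(0,\cdot)$ is bounded and that $g(r,y)=g(0,y)+\int_0^rg'(v,y)\,dv$ on $[0,t]$, with $g'$ bounded and measurable. Put $h=Af+g(0,\cdot)$.

Draw $\varrho$ uniformly on $(0,t)$ and an integer $\Gamma\ge1$ with $\mathbb P(\Gamma=j)=2^{-j}$. Use Algorithm 1 twice, with $w=\log2$, to sample $T=\tau_t2^U$ and $T'=\tau_{t-\varrho}2^{U'}$. With $X$ independent of these variables and started at $x$, set
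$$\hat F=f(x)+(\log2)\Big[T\,h\big(X_{2^{-\Gamma}T}\big)+t\,T'g'\big(\varrho,X_{2^{-\Gamma}T'}\big)\Big].$$

**Corollary 4.2.** *For every non-zero subordinator and every Feller process $X$,*
$$\mathbb E\hat F=F(t,x),\qquad\operatorname{Var}\hat F\le11\,\frac{(\|h\|_\infty+t\|g'\|_\infty)^2}{\Phi(1/t)^2}.$$
*Generating $\hat F$ takes two samples of $X$ at given times, one evaluation each of $f$, $h$ and $g'$, and at most $C$ further expected operations.*

*Proof.* Apart from the single value $s=\tau_{t-v}$, the conditions $Z_s\le t-v$ and $s<\tau_{t-v}$ are equivalent. Dynkin's formula and Fubini's theorem therefore turn (1.1) into
$$F(t,x)=f(x)+\mathbb E\int_0^{\tau_t}h(X_s)\,ds+\int_0^t\mathbb E\int_0^{\tau_{t-v}}g'(v,X_s)\,ds\,dv.$$
For bounded measurable $\phi$ and fixed $\sigma>0$,
$$(\log2)\,\mathbb E\big[\sigma2^U\phi(\sigma2^{U-\Gamma})\big]=(\log2)\int_{-\infty}^0\sigma2^y\phi(\sigma2^y)\,dy=\int_0^\sigma\phi(s)\,ds.$$
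Applying this to both terms proves unbiasedness.

By (4.1), $\mathbb E\tau_t^2\le2e/\Phi(1/t)^2$. Hence $\mathbb ET^2$ and $\mathbb ET'^2$ are at most $8e/\Phi(1/t)^2$. Minkowski's inequality and $8e(\log2)^2<11$ give the variance bound. The cost bound follows from Theorem 2.1. ∎

## 5 Proof of Theorem 2.1

It suffices to treat $w\le\log2$. For larger $w$, put $m=\lceil w/\log2\rceil$ and run Algorithm 1 with mesh $w/m$. Then multiply the output by $e^{wj/m}$, with $j$ independent and uniform on $\{0,\dots,m-1\}$.

### 5.1 Algorithm 1 samples the dithered first-passage time

Continue the refinements for ever, ignoring the stopping rule. Let $\kappa$ be the level at which Algorithm 1 would stop.

Consider independent flags, the $k$th raised with probability $p_k$ for $k\ge4$. Since $\prod_{l\ge k}(1-p_l)=1-4^{-k}$, the index of the last raised flag has the law of $K$ (take the index to be $3$ if no flag is raised). Given this index, the earlier flags keep their original law.

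By Proposition 3.1, our run therefore has the same law as a run of Algorithm 2 at every level with these flags. By the same proposition, the data in that run have the law of the data of $(V,\Pi)$.

As $E_k\uparrow(0,\infty)^2$, the data determine a Poisson process $\Pi$ independent of $V$, and hence $Y$ and $\tau$. Martingale convergence gives $\hat Y_k(s)\to Y_s$ almost surely for all $s\in\mathcal G$. Note that $K$ and $\Pi$ are dependent; we never use their independence.

**Lemma 5.1.** *Almost surely, $|Y_s-\hat Y_k(s)|\le R_k(s)$ for all $k>K$ and $s\in\mathcal G_k$.*

*Proof.* We omit $s$ from the notation. For $l\ge k>K$, the event $B_l$ does not occur, so $|\Delta_l|\le r_l$. Also $\delta_l\le\delta_k$ and $D_{l+1}\le D_l+\Delta_l$.

Let $S_m=\sum_{l=k}^mr_l$. Then $D_l\le D_k+S_m$ for $k\le l\le m$. Since $\ell_{k+j}\le\ell_k(1+j/4)$, summing the series gives
$$\sum_{l\ge k}\ell_l2^{-l/4}\le15\,\ell_k2^{-k/4},\qquad8\sum_{l\ge k}2^{-5l/4}\le14\cdot2^{-5k/4}\le\tfrac12.$$
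Hence
$$S_m\le30\,\ell_k2^{-k/4}\delta_k+14\cdot2^{-5k/4}D_k+\tfrac12S_m.$$
So $S_m\le R_k$ for all $m$, and the lemma follows from $Y_s-\hat Y_k=\sum_{l\ge k}\Delta_l$. ∎

The function $Y-\gamma$ is non-decreasing. By Lemma 5.1, a bracket at a level $k>K$ therefore satisfies $s_-\le\tau\le s_+$. Almost surely $\tau\notin\mathcal G$, so the output is the first lattice point above $\tau$.

Since $V$ is uniform and independent of $\tau$, the difference $\log s_+-\log\tau$ is uniform on $(0,w)$ and independent of $\tau$. The output thus has the required law, provided $\kappa<\infty$. That follows from (5.2) below.

### 5.2 Computational complexity of Algorithm 1

We use the Mecke formula [17, Thm 4.1]: for measurable $\phi\ge0$,
$$\mathbb E\sum_{p\in\Pi}\phi(p,\Pi)=\int\mathbb E\,\phi(p,\Pi\cup\{p\})\,dp.$$
The next lemma is the central estimate.

**Lemma 5.2.** *We have*
$$\sum_{k\ge4}2^k\,\mathbb E\,\big|\{s\in\mathcal G_k:|Y_s-\gamma(s)|<\delta_k(s)\}\big|\le Ca.$$

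*Proof.* Define
$$\pi(s)=\int_0^\infty\mathbb P\big(Y_s\le\gamma(s)<Y_s+J(u)\big)\,du,\qquad\rho(s)=(1+|i(s)|)^2.$$
If $Y_{t-}\le\gamma(t)<Y_t$, then $t=\tau$. So at most one point of $\Pi$ has this property. The Mecke formula and Lemma 4.1 give
$$\int_0^\infty\rho(s)\pi(s)\,ds\le\mathbb E\rho(\tau)\le C.\tag{5.1}$$

Fix a deterministic $s\in(2^{-2k-1},2^{2k}]$ and write $u_k=u_k(s)$ and $\delta_k=\delta_k(s)$. Let $\pi_k(s)$ be the part of the integral defining $\pi(s)$ taken over $(u_k/2,u_k]$. Since $u_{k+1}=2u_k$, these intervals are disjoint, and $\sum_k\pi_k(s)\le\pi(s)$. On $(u_k/2,u_k]$ we have $J\ge\delta_k$.

*Below the boundary.* If $0\le\gamma(s)-Y_s<\delta_k$, then adding any jump with mark in $(u_k/2,u_k]$ crosses the boundary. Hence
$$\mathbb P\big(0\le\gamma(s)-Y_s<\delta_k\big)\le2\pi_k(s)/u_k.$$

*Above the boundary.* Let $\Omega=\{0<Y_s-\gamma(s)<\delta_k\}$, and let $N$ be the number of points in $(0,s]\times(u_k/2,u_k]$. Then $N$ is Poisson with mean
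$$\mu=su_k/2\ge\mu_k:=2^{k-2}/(1+2k)^2.$$
On $\Omega$, each of these points satisfies $Y_s-J(u)\le\gamma(s)<Y_s$. The Mecke formula gives $\mathbb E[N\mathbf 1_\Omega]\le s\pi_k(s)$. Therefore
$$\mathbb P(\Omega)\le\frac{2s\pi_k(s)}\mu+\mathbb P(N<\mu/2)\le\frac{4\pi_k(s)}{u_k}+e^{-\mu_k/8}.$$

Since $2^k\le2s\rho(s)u_k$, the two bounds yield
$$2^k\,\mathbb P\big(|Y_s-\gamma(s)|<\delta_k\big)\le12\,s\rho(s)\pi_k(s)+2^ke^{-\mu_k/8}.$$
Integrate against the intensity $a\,ds/s$ over $(2^{-2k-1},2^{2k}]$ and sum over $k$. The result is at most
$$12a\int_0^\infty\rho(s)\pi(s)\,ds+a\sum_k(4k+1)2^ke^{-\mu_k/8},$$
which is at most $Ca$ by (5.1). ∎

The second lemma handles the case in which the small jumps act like a drift.

**Lemma 5.3.** *If $u>0$ and $0<J(u)\le x$, then*
$$\mathbb E\int_0^\infty\mathbf 1\{|Y_s-\gamma(s)|\le x\}\,ds\le2e^2x/H(u).$$

*Proof.* Let $\sigma=\inf\{s:Y_s-\gamma(s)\ge-x\}$. Suppose $s>\sigma$ and $Y_s-\gamma(s)\le x$. Then monotonicity of $\gamma$ and right-continuity of $Y$ give $Y_s-Y_\sigma\le2x$.

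By the strong Markov property, the expectation is at most
$$\int_0^\infty\mathbb P(Y_s\le2x)\,ds\le e^2\Big/\int_0^\infty\big(1-e^{-J(v)/x}\big)\,dv.$$
For $v>u$, the last integrand is at least $J(v)/(2x)$. ∎

*Proof of the cost bound.* We first show that
$$\sum_{k\ge4}2^k\,\mathbb P(\kappa>k)\le Ca.\tag{5.2}$$
Let $k_1=\max\{64,\lceil\log_2a\rceil\}$. The terms with $k<k_1$ sum to at most $2^{k_1}\le Ca$. For $k\ge k_1$ and $n=2^k$, we have $\ell_k\le4k$, and hence
$$R_k(s)\le\delta_k(s)/4+n^{-9/8}D_k(s).\tag{5.3}$$

Suppose $\kappa>k$. By Lemma 5.1, one of the following holds.

1. $K\ge k$.
2. One of the two lattice neighbours of $\tau$ is outside $\mathcal G_k$.
3. Some $s\in\mathcal G_k$ satisfies $R_k(s)>0$ and $|Y_s-\gamma(s)|\le2R_k(s)$.

Indeed, if 1 and 2 fail, the neighbours of $\tau$ lie in $\mathcal G_k$ but do not form a bracket. At one of them we then have $\hat Y_k-R_k\le\gamma<\hat Y_k+R_k$, which implies 3.

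The first two events have probability at most $C4^{-k}$, the second by Lemma 4.1. Their contribution to (5.2) is bounded.

For the third event, condition on $V$ and fix $s\in\mathcal G_k$. Write $\delta=\delta_k(s)$, $S=2^{i(s)}$ and $\eta=H(u_k(s))$. We may assume $\delta>0$, since otherwise $R_k(s)=0$.

The variable $D_k(s)$ is at most the conditional mean, given $\mathcal F_k$, of the sum of the jumps in $(0,S]\times(u_k(s),\infty)$. These jumps are at most $\delta$. By Jensen's inequality and $e^z-1\le2z$ on $[0,1]$, we get $\mathbb E\,e^{D_k(s)/\delta}\le e^{2S\eta/\delta}$. Hence
$$\mathbb P\big(D_k(s)>2S\eta+\delta n^{1/8}\big)\le e^{-n^{1/8}}.$$
These exceptional events contribute at most $\sum_k5ka\,2^ke^{-2^{k/8}}\le Ca$ to (5.2).

Outside them, (5.3) gives
$$2R_k(s)\le\tfrac34\delta+\tfrac14x,\qquad\text{where }x=16\,S\eta\,n^{-9/8}.$$
The numbers $\delta$ and $x$ depend only on $k$ and $i(s)$. There are two cases.

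- If $x<\delta$, then $|Y_s-\gamma(s)|<\delta$. By Lemma 5.2, this case contributes at most $Ca$.
- If $x\ge\delta$, then $|Y_s-\gamma(s)|\le x$. By Lemma 5.3, the expected number of such lattice points in $(S/2,S]$ is at most $(2a/S)\cdot2e^2x/\eta=64e^2a\,n^{-9/8}$. There are $4k+1$ possible values of $S$, so this case contributes at most $Ca\sum_k(4k+1)2^{-k/8}\le Ca$.

This proves (5.2).

The refinement from level $k$ is performed only on $\{\kappa>k\}$, an event determined by $K$ and the level-$k$ data. Initialisation costs at most $Ca$. By Proposition 3.1, the expected total cost is therefore at most
$$Ca+C\sum_{k\ge4}\mathbb E\big[(a2^k+G_k)\mathbf 1_{\{\kappa>k\}}\big].$$

The variable $N=|\Pi\cap E_{k+1}|$ is Poisson with mean at most $6\cdot2^k$. By Jensen's inequality,
$$\mathbb E(G_k-12\cdot2^k)^+\le\mathbb E(N-12\cdot2^k)^+\le\frac{\mathbb E(N-\mathbb EN)^4}{(6\cdot2^k)^3}\le C2^{-k}.$$
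So the expected cost is at most $Ca+Ca\sum_k2^k\,\mathbb P(\kappa>k)$. By (5.2), this is at most $Ca^2=Cw^{-2}$. ∎

## Appendix A. The first-passage time itself cannot be sampled

**Theorem A.1.** *Let $b=1$ and $c\equiv1$. No algorithm samples $\tau$ exactly for every Lévy measure $\nu$ while almost surely making finitely many evaluations of the functions in (2.1). This holds even if arbitrary measurable computations are allowed between evaluations.*

*Proof.* Let $x_j=2^{-j^2}/100$ for $j\ge1$, and let $\nu$ have an atom of mass one at each $x_j$. Define the additive group
$$\mathcal K=\Big\{\sum_jm_jx_j:\ m_j\in\mathbb Z,\ \sup_j|m_j|/j<\infty\Big\}.$$
For every $l$, the elements with $|m_j|\le Bj$ for all $j$ are covered by $\prod_{j\le l}(2Bj+1)$ intervals of length $O(Bl2^{-l^2})$. Hence $\mathcal K$ is Lebesgue-null.

For each $i$, choose $\eta_i\in(0,x_i/2)\setminus\mathcal K$. Obtain $\nu_i$ from $\nu$ by splitting the atom at $x_i$ into two atoms of mass $1/2$ at $x_i\pm\eta_i$.

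Under $\nu$, we have $\tau\le1$. By the Borel–Cantelli lemma, $Y_s\in\mathcal K$ for all $s\le1$ almost surely. Since $Z$ has unit drift, its occupation measure is dominated by Lebesgue measure. The Mecke formula then gives
$$\mathbb P(Z_\tau>1)\le\int_0^1\bar\nu(y)\,dy\le0.01.$$
On $\{Z_\tau=1\}$ we have $1-\tau=Y_\tau$. Thus $\mathbb P_\nu(1-\tau\in\mathcal K)\ge0.99$.

Under $\nu_i$, consider the event on which all of the following hold:

- exactly one jump of size $x_i\pm\eta_i$ occurs during $[0,1]$;
- this jump occurs before time $1/2$;
- $Y_{1/2}<1/2$.

This event has probability at least $e^{-1}/2-0.01>0.17$. On it, $\tau>1/2$ and $Y_\tau\in\mathcal K\pm\eta_i$, so $Y_\tau\notin\mathcal K$.

If $Z_\tau=1$, this gives $1-\tau\notin\mathcal K$. Otherwise $\tau$ is a jump time, and almost surely no jump time lies in the null set $1-\mathcal K$. Hence $\mathbb P_{\nu_i}(1-\tau\in\mathcal K)\le0.83$.

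The splitting preserves mass and mean. So $\bar\nu$ and $I$ change only on $[x_i/2,3x_i/2]$, and $J$ changes only on $[i-1,i)$. Call an evaluation in one of these sets *$i$-sensitive*. Each evaluation is $i$-sensitive for at most one $i$.

Run an exact algorithm on $\nu$ and on $\nu_i$ with the same random numbers. The outputs agree unless the first run makes an $i$-sensitive evaluation. This must therefore happen with probability at least $0.99-0.83=0.16$, for every $i$.

By Fatou's lemma, with probability at least $0.16$ it happens for infinitely many $i$. The run on $\nu$ then makes infinitely many evaluations. ∎
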